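\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
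\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title{The algebraic Mackey deformation of a spherical pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the reductive pairs $(\fg,K)$ whose algebraic Mackey deformation is piecewise constant. If $K$ is spherical, the subquotients of the Hecke algebra over $\C[t]$ defined by lowest $K$-types are canonically isomorphic to constant families of algebras. If $K$ is not spherical, the first subquotient already has non-homeomorphic primitive spectra at $t=0$ and $t=1$. This extends a theorem of Gaudillot-Estrada on symmetric pairs to its exact range of validity. It also gives a Mackey bijection, and so a classification of the simple $(\fg,K)$-modules, for every reductive spherical pair.
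\end{abstract}

\maketitle

\section*{Introduction}

Mackey \cite{Mackey} suggested that a real reductive group and its Cartan motion group should have the same parameters for their irreducible representations. Higson \cite{Higson} treated complex groups, and Afgoustidis \cite{Afgoustidis} constructed a bijection in general, for both the tempered and the admissible duals. Gaudillot-Estrada \cite{GE} recently explained the admissible bijection by means of a Hecke algebra over $\C[t]$ which interpolates between the two groups. That algebra is filtered by the length of $K$-types, and each subquotient maps to a constant family of algebras by a morphism inducing a homeomorphism of primitive spectra \cite[Theorem 1]{GE}.

The deformation involved is the deformation to the normal cone of \cite{BHS}. It makes sense for every reductive subgroup $K$ of a complex reductive group, whereas the proof in \cite{GE} rests on results of Vogan and Delorme about symmetric subgroups. The aim of this paper is to find all pairs for which the conclusion holds. They turn out to be the \textit{spherical} pairs, those for which $K$ has an open orbit on the flag variety. Non-symmetric examples include
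\[(\mathfrak{gl}_{n+1}\oplus\mathfrak{gl}_n,\mathrm{GL}_n),\quad (\mathfrak{so}_{n+1}\oplus\mathfrak{so}_n,\mathrm{SO}_n),\quad (\mathfrak{so}_{2n+1},\mathrm{GL}_n),\quad (\mathfrak{sl}_2^3,\mathrm{SL}_2).\]

To state the results, let $(\fg,K)$ be a reductive pair (Definition \ref{def_pair}; $K$ may be disconnected) and let $\fs=\fk^\perp$. Let $\bm U$ be the Hecke algebra of the pair $(\fk[t]\oplus t\fs[t],K)$. Its specialization $U^z$ at $z\in\C$ is the Hecke algebra of $(\fg,K)$ if $z\neq0$, and that of $(\fg_0,K)=(\fk\ltimes\fs,K)$ if $z=0$. We order the $K$-types by a \textit{height}, defined in Subsection \ref{heights}, which generalizes Vogan's lambda-norm. Let $h_0<h_1<\cdots$ be its values, let $\chi_n$ be the projection onto the $K$-types of height $h_n$, and let $\bm J_n$ be the ideal generated by $\chi_0,\dots,\chi_n$, with $\bm J_{-1}=0$. We put
\[\bm U(n)=\chi_n(\bm U/\bm J_{n-1})\chi_n\]
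and write $U^z(n)$ for the specialization of this algebra at $z$.

\begin{theoremintro}\label{main}
For a reductive pair $(\fg,K)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pair is spherical.
\item For every $n$, there is an isomorphism of $\C[t]$-algebras $\bm U(n)\to U^0(n)[t]$.
\item For every $n$, there is a $\C$-algebra $B_n$ and a morphism of $\C[t]$-algebras $\bm U(n)\to B_n[t]$ inducing a homeomorphism of primitive spectra.
\item The primitive spectra of $U^1(0)$ and $U^0(0)$ are homeomorphic.
\end{enumerate}
When they hold, there is a canonical isomorphism as in \textup{(b)}, which is graded and reduces to the identity at $t=0$.
\end{theoremintro}

Condition (c) is the conclusion of \cite[Theorem 1]{GE}, with height in place of length. The implication from (a) to (b) classifies the simple modules of a spherical pair. Here lowest $K$-types are those of minimal height.

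\begin{corollaryintro}\label{bijection}
Let $(\fg,K)$ be spherical. There is a canonical bijection between the isomorphism classes of simple $(\fg,K)$-modules and of simple $(\fg_0,K)$-modules. It preserves lowest $K$-types and their multiplicities. For each height of the lowest $K$-types, it is a homeomorphism for the Jacobson topologies.

In particular, the simple $(\fg,K)$-modules are classified by the $K$-conjugacy classes of pairs $(\zeta,\tau)$, where $\zeta\in\fs$ has a closed orbit and $\tau$ is an irreducible representation of its stabilizer.
\end{corollaryintro}

For an arbitrary pair, we can say exactly which parts of the deformation are constant. Suppose that $K$ is connected. The height of a $K$-type $\mu$ is the norm of an element $\lambda(\mu)\in\fk$. Let $\Lambda_n$ be the set of these elements of norm $h_n$, and let $(\fg^\lambda,K^\lambda)$ denote the centralizer of $\lambda$.

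\begin{theoremintro}\label{blocks}
Let $(\fg,K)$ be any reductive pair with $K$ connected. Then $\bm U(n)$ is the product of its corners $\bm U_\lambda$, $\lambda\in\Lambda_n$, defined by the $K$-types with $\lambda(\mu)=\lambda$. The $\C[t]$-algebra $\bm U_\lambda$ is isomorphic to one of the form $B[t]$ if and only if $(\fg^\lambda,K^\lambda)$ is spherical.
\end{theoremintro}

For symmetric pairs the height may be replaced by the length, so that \cite[Theorem 1]{GE} is a special case of our results.

\begin{corollaryintro}\label{length}
If $(\fg,K)$ is symmetric, then \textup{(b)} also holds for the subquotients defined by the length of $K$-types.
\end{corollaryintro}

We do not compare our isomorphisms with the particular morphisms of \cite{GE}, nor our bijection with that of \cite{Afgoustidis}.

The proof has two parts. The first identifies $\bm U_\lambda$ with an algebra of invariant differential operators attached to a \textit{fine} module of $(\fg^\lambda,K^\lambda)$. It combines Vogan's use of $\fu$-cohomology \cite{Vogan}, which Penkov and Zuckerman \cite{PZ} extended to generic lowest types of non-symmetric pairs, with the polytopes and Koszul complexes of \v{S}penko and Van den Bergh \cite{SVdB}.

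The second part is the heart of the paper. It shows that, for a fine module of a spherical pair, this algebra of differential operators is canonically isomorphic to its algebra of symbols (Theorem \ref{fine}). The closest earlier results are Delorme's description of generalized Harish-Chandra homomorphisms \cite{Delorme}, for symmetric pairs, and Knop's Harish-Chandra isomorphism \cite{Knop94}, for the trivial module. We move between $K$-orbits of Borel subalgebras as in Knop's action of the Weyl group \cite{Knop95}, and show that the resulting intertwining operators agree with their classical limits. The converse implication in Theorem \ref{main} uses a theorem of Losev \cite{Losev}.

Section \ref{sec1} introduces reductive pairs, heights and fine modules. Sections \ref{sec2} and \ref{sec3} contain the two parts just described. The results stated above are proved in Section \ref{sec4}.

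\section{Reductive pairs and their Hecke algebras}\label{sec1}

This section fixes our conventions on pairs (Subsection \ref{pairs}), defines the height (Subsection \ref{heights}), and describes corners of the Hecke algebra as endomorphism algebras (Subsection \ref{endo}).

\subsection{Reductive pairs}\label{pairs}

\begin{definition}\label{def_pair}
Let $\fg_c$ be a real Lie algebra with an invariant inner product. Let $K_c$ be a compact Lie group acting on $\fg_c$ by isometric automorphisms. Suppose given an equivariant embedding of Lie algebras $\fk_c\subset\fg_c$ for which the differential of the action is the adjoint action. The complexification $(\fg,K)$ is called a \textbf{reductive pair}.
\end{definition}

A reductive subgroup of a connected complex reductive group defines such a pair. So does a maximal compact subgroup of a real reductive group. In the latter case the pair is \textbf{symmetric}, meaning that $[\fs,\fs]\subset\fk$.

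We denote by $\sigma$ the conjugation with respect to $\fg_c$, and call \textbf{real} the points that it fixes. We normalize the invariant bilinear form on $\fg$ to be positive definite on $i\fg_c$, and use it to identify $S(\fs)$ with $\C[\fs]$.

Let $G$ be the adjoint group of $\fg$, let $\B$ be the variety of Borel subalgebras, and let $X$ be the quotient of $G$ by the image of the identity component $K^\circ$. The pair is \textbf{spherical} if $K^\circ$ has an open orbit in $\B$. Each of the following conditions is equivalent to this \cite[\S25]{Timashev}:
\begin{itemize}
\item $K^\circ$ has finitely many orbits in $\B$;
\item the $G$-module $\C[X]$ is multiplicity free;
\item the algebra $\C[T^*X]^G$ is Poisson commutative.
\end{itemize}
Note that $\C[T^*X]^G$ is a Poisson quotient of $\C[\fs]^{K^\circ}$.

For the definition of the Hecke algebra $\bm U$, see \cite[\S1.3]{GE}. We grade it by giving degree $1$ to $t$ and to $t\fs$, and degree $0$ to the Hecke algebra $U(K)$ of $K$. By the Poincar\'e--Birkhoff--Witt theorem, $\bm U$ is the Rees algebra of $U^1$ for the filtration by the degree in $\fs$, and $U^0=S(\fs)\otimes U(K)$. The algebra $U^0(n)$ is a finite module over the central subalgebra defined by $\C[\fs]^K$. Its simple modules are thus finite dimensional, and its primitive ideals are maximal.

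\subsection{Heights}\label{heights}

Let $\ft_c$ be a Cartan subalgebra of $\fk_c$. We identify $\ft_\R=i\ft_c$ with its dual and fix positive roots for $\fk$, with half sum $\rho_c$ and Weyl group $W_K$. An element $\xi\in\fk$ is \textbf{hyperbolic} if it is conjugate to an element of $\ft_\R$. For a space $V$ on which $\xi$ acts, $|V|_\xi$ denotes the sum of the absolute values of its eigenvalues. We write $\rho(V)$ for the half trace on $V$. Weights are always counted with multiplicity.

Consider the polytope
\[\Sigma=\Big\{\sum_\beta c_\beta\beta : 0\leq c_\beta\leq\tfrac12\Big\}\subset\ft_\R,\]
where $\beta$ runs over the weights of $\fs$. It is stable under $\pm W_K$, and the maximum of $\xi\in\ft_\R$ on it is $\frac14|\fs|_\xi$. For $\eta\in\ft_\R$, write $\eta=\lambda[\eta]+p$, where $p$ is the point of $\Sigma$ nearest to $\eta$. This decomposition is characterized by the fact that $p$ maximizes $(\lambda[\eta],\cdot)$ on $\Sigma$.

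\begin{definition}
For a dominant weight $\mu$, put $\lambda(\mu)=\lambda[\mu+\rho_c]$. The \textbf{height} of a $K$-type is $|\lambda(\mu)|$, where $\mu$ is any of its highest weights.
\end{definition}

The height does not depend on the choices made, and only finitely many $K$-types lie below a given height. For symmetric pairs it is the lambda-norm in the form given in \cite{SRV}; we shall not use this fact.

Given $\lambda\in\ft_\R$, let $\fg=\bar\fu\oplus\fl\oplus\fu$ be the decomposition according to the sign of the eigenvalues of $\lambda$. A subscript $\fk$ or $\fs$ denotes intersection with that subspace. Let $K_L$ be the centralizer of $\lambda$ in $K^\circ$. Then $(\fl,K_L)$ is a reductive pair with $K_L$ connected. The objects attached to it carry a subscript $L$.

\begin{lemma}\label{convex}
Let $\mu$ be a dominant weight and let $\lambda=\lambda(\mu)$.
\begin{enumerate}
\item The element $\lambda$ is dominant, and $\mu+\rho_c\in\lambda+\rho(\fu_\fs)+\Sigma_L$.
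\item If $|\lambda[\eta]|\leq|\lambda|$, then $(\eta,\lambda)\leq(\mu+\rho_c,\lambda)$, with equality if and only if $\lambda[\eta]=\lambda$.
\item If $\gamma$ is the sum of a nonempty set of weights of $\fu_\fs$, then $|\lambda[\mu+\rho_c-\gamma]|<|\lambda|$.
\item The trivial $K$-type has height $h_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu+\rho_c=\lambda+p$. For a positive root $\alpha$, the inequality $(\lambda,p-s_\alpha p)\geq0$ gives $(\lambda,\alpha)(p,\alpha)\geq0$. Since $(\lambda+p,\alpha)>0$, we get $(\lambda,\alpha)\geq0$. The face of $\Sigma$ on which $\lambda$ is maximal is $\rho(\fu_\fs)+\Sigma_L$. This proves (1).

For (2), write $\eta=\lambda[\eta]+p'$ and add the inequalities $(\lambda[\eta],\lambda)\leq|\lambda|^2$ and $(p',\lambda)\leq(p,\lambda)$. For (3), the point $p-\gamma$ lies in $\Sigma$, at distance $|\lambda|$ from $\mu+\rho_c-\gamma$. It does not maximize $\lambda$, so it is not the nearest point. Finally, the distance to $\Sigma$ is convex and $\pm W_K$-invariant, and $\rho_c$ lies in the convex hull of $\pm W_K(\mu+\rho_c)$. This gives (4).
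\end{proof}

\subsection{Endomorphism algebras and fine modules}\label{endo}

From here to the end of Section \ref{sec3}, the group $K$ is connected. Let $E$ be a \textbf{twisted $K$-module}, that is, the tensor product of a finite dimensional $K$-module and a character of $\fk$. Then $K$ acts on $\End E$. We put
\[P(E)=U(\fg)\otimes_{U(\fk)}E,\qquad A(E)=\End_\fg P(E)=\Hom_\fk(E,P(E)).\]
The algebra $A(E)$ is filtered by the degree in $\fs$, and we denote its Rees algebra by $\bm A(E)$. Its associated graded algebra is
\[A^0(E)=(\C[\fs]\otimes\End E)^K,\]
the algebra of equivariant polynomial maps $\fs\to\End E$. Twisting $E$ by a character of $\fg$ changes neither the filtered algebra $A(E)$ nor the symbols of its elements. If $\chi\in U(K)$ is the projection onto a finite set of $K$-types and $E=\chi U(K)$, then $\chi\bm U\chi=\bm A(E)^{\mathrm{op}}$.

\begin{definition}
For $\xi$ hyperbolic, put $\delta(\xi)=\frac14(|\fs|_\xi-|\fk|_\xi)$. A nonzero twisted $K$-module is \textbf{fine} if the eigenvalues on it of every hyperbolic $\xi$ lie in $[-\delta(\xi),\delta(\xi)]$.
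\end{definition}

If all highest weights $\mu$ of $E$ satisfy $\mu+\rho_c\in\Sigma$, then $E$ is fine. Indeed, for $\xi$ dominant we have $(\rho_c,\xi)=\frac14|\fk|_\xi$, hence $(\mu,\xi)\leq\delta(\xi)$. The existence of a fine module forces $\delta\geq0$, which is the temperedness condition of Benoist and Kobayashi \cite{BK}.

\section{Reduction to fine modules}\label{sec2}

In this section the pair need not be spherical. We construct a Harish-Chandra homomorphism (Subsection \ref{HC}) and prove that it is an isomorphism on subquotients by computing at $t=0$ (Subsection \ref{zero}).

Fix $\lambda\in\Lambda_n$, and call a $K$-type \textbf{lower} if its height is less than $|\lambda|$. Let $E$ be a nonzero finite dimensional $K$-module all of whose types $\mu$ satisfy $\lambda(\mu)=\lambda$. By Lemma \ref{convex}(2), the number $c=(\mu,\lambda)$ is the same for all of them.

Let $V$ be a $K$-module whose types have height at most $|\lambda|$. By the same lemma, the eigenvalues of $\lambda$ on $V$ are at most $c$. We denote by $V^+$ the eigenspace for $c$. Only the types with $\lambda(\mu)=\lambda$ contribute to it.

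Both $\lambda$ and $\rho(\fu)$ are characters of $\fl$. By Lemma \ref{convex}(1), the twisted $K_L$-module
\[E_L=\det(\fu_\fk)\otimes E^+\otimes\C_{-\lambda-\rho(\fu)}\]
is fine for the pair $(\fl,K_L)$.

\subsection{A Harish-Chandra homomorphism}\label{HC}

\begin{proposition}\label{phi}
There is a morphism of filtered algebras $\phi:A(E)\to A_L(E_L)$ which vanishes on the endomorphisms that factor through $P(V)$ for a lower $K$-type $V$. The morphism $\gr\phi$ restricts an equivariant map to $\fl_\fs$ and lets its values act on $E^+$.
\end{proposition}

\begin{proof}
Let $V$ have types of height at most $|\lambda|$. In the complex $\bigwedge\fu\otimes P(V)$ computing $\fu$-homology, let $\mathcal C(V)$ be the eigenspace of $\lambda$ for the eigenvalue $c+2(\rho(\fu_\fk),\lambda)$. It is a complex of $\fl$-modules, functorial for morphisms of $\fg$-modules. Filter it by the total degree in $\fs$.

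The graded complex of $\bigwedge\fu\otimes P(V)$ computes the homology of $\fu_\fk\ltimes\fu_\fs$ with coefficients in $S(\fs)\otimes V$. By exactness of the Koszul complex, its projection onto
\[\textstyle\bigwedge\fu_\fk\otimes S(\fs/\fu_\fs)\otimes V\]
is a quasi-isomorphism. In this last complex, our eigenspace is $\det(\fu_\fk)\otimes S(\fl_\fs)\otimes V^+$.

The elements of $\det(\fu_\fk)\otimes V^+$ are cycles of $\mathcal C(V)$. They define a filtered map from $P_L(\det(\fu_\fk)\otimes V^+)$, placed in degree $\dim\fu_\fk$, to $\mathcal C(V)$. By the previous paragraph, it is a quasi-isomorphism on graded complexes, hence on each step of the filtrations.

Now let $\phi(a)$ be the action of $a$ on the homology of $\mathcal C(E)$. The projection above gives the description of $\gr\phi$. If $V$ is lower, then $V^+=0$ and $\mathcal C(V)$ is exact, which gives the vanishing.
\end{proof}

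\subsection{The fiber at $t=0$}\label{zero}

Let $\bar Q\subset K$ be the parabolic subgroup with Lie algebra $\fk_L\oplus\bar\fu_\fk$. We view $E^+$ as a $\bar Q$-module quotient of $E$. For a $\bar Q$-module $M$, we write $H^i(M)$ for the cohomology of the associated bundle on $K/\bar Q$. Let $\Delta$ be the quotient of $S(\fs)\otimes E$ by the submodule generated by its lower $K$-types.

\begin{proposition}\label{Delta}
\begin{enumerate}
\item The kernel of $S(\fs)\otimes E\to\Delta$ is generated by $K$-types which occur in $H^*(\bigwedge^j\bar\fu_\fs\otimes E^+)$ for some $j\geq1$. All such $K$-types are lower.
\item If the types of $V$ have height at most $|\lambda|$, restriction gives an isomorphism
\[\Hom_K(V,\Delta)\to\Hom_{K_L}(V^+,S(\fl_\fs)\otimes E^+).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=S(\fs/\bar\fu_\fs)\otimes E^+$. By \cite[Theorems 5.1.2 and 5.4.1]{Weyman}, there is a finite, minimal, $K$-equivariant complex of graded free $S(\fs)$-modules
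\[C^i=\bigoplus_{j\geq0}H^{i+j}\big(\textstyle\bigwedge^j\bar\fu_\fs\otimes E^+\big)\otimes S(\fs)\]
whose cohomology is $H^*(M)$.

We apply the Borel--Weil--Bott theorem. The terms with $j=0$ give $S(\fs)\otimes E$, in degree $0$. For $j\geq1$, the highest weights of $K_L$ in $\bigwedge^j\bar\fu_\fs\otimes E^+$ have the form $\mu-\gamma$, as in Lemma \ref{convex}(3). Thus all other generators of $C$ are lower. On the other hand, the eigenvalues of $\lambda$ on $M$ are at least $c$. By Lemma \ref{convex}(2), no lower type occurs in $H^*(M)$.

Let $i\geq0$ be the largest index with $C^i\neq0$. By minimality, the generators of $C^i$ survive in $H^i(M)$, so none of them is lower. Hence $i=0$ and $C^0=S(\fs)\otimes E$. It follows that $H^0(M)$ is the quotient of $S(\fs)\otimes E$ by the image of $C^{-1}$. That image is generated by lower types, and the quotient contains none. Therefore $H^0(M)=\Delta$, which proves (1).

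By Frobenius reciprocity, $\Hom_K(V,\Delta)=\Hom_{\bar Q}(V,M)$. The eigenvalues of $\lambda$ are at most $c$ on $V$ and at least $c$ on $M$. The eigenspace of $M$ for $c$ is $S(\fl_\fs)\otimes E^+$. This gives (2).
\end{proof}

Let $\chi_\lambda$ be the projection onto the $K$-types with $\lambda(\mu)=\lambda$, so that $\bm U_\lambda=\chi_\lambda\bm U(n)\chi_\lambda$.

\begin{theorem}\label{reduction}
We have $\bm U(n)=\prod_{\lambda\in\Lambda_n}\bm U_\lambda$. For $E=\chi_\lambda U(K)$, the morphism $\phi$ induces an isomorphism of graded $\C[t]$-algebras $\bm U_\lambda^{\mathrm{op}}\to\bm A_L(E_L)$.
\end{theorem}

\begin{proof}
Let $\lambda'\in\Lambda_n$. The reduction of $\chi_{\lambda'}\bm U(n)\chi_\lambda$ modulo $t$ is $\Hom_K(\chi_{\lambda'}U(K),\Delta)$. By Proposition \ref{Delta}(2), it vanishes if $\lambda'\neq\lambda$. The graded Nakayama lemma gives the first statement.

By Proposition \ref{phi}, the morphism of Rees algebras defined by $\phi$ factors through $\bm U_\lambda^{\mathrm{op}}$. Its reduction modulo $t$ is the isomorphism of Proposition \ref{Delta}(2) for $V=E$. So it is surjective. As its target has no $t$-torsion, its kernel vanishes modulo $t$, and is therefore zero.
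\end{proof}

\section{Fine modules of spherical pairs}\label{sec3}

Throughout this section, $(\fg,K)$ is spherical, $K$ is connected and $E$ is fine. We write $P=P(E)$. Our goal is the following result.

\begin{theorem}\label{fine}
There is a canonical isomorphism of filtered algebras $A(E)\to A^0(E)$ whose associated graded is the identity.
\end{theorem}

We first study the action of $K$ on $\fs$ in codimension one (Subsection \ref{slices}) and deduce properties of the stabilizers of Borel subalgebras (Subsection \ref{borels}). We then attach to $a\in A(E)$ a function of a point $\zeta\in\fs$ and a Borel subalgebra containing it, and show that it depends only on $\zeta$ (Subsection \ref{intertwining}). Finally we prove that this function of $\zeta$ is a polynomial (Subsection \ref{regularity}).

\subsection{Slices}\label{slices}

Let $q:\fs\to\fs\git K$ be the quotient map and let $r=\dim\fs\git K$. We recall Luna's slice theorem \cite{Luna}. Let $\zeta_0\in\fs$ have a closed orbit. Its stabilizer $K'$ is reductive. Choose a $K'$-stable complement $S$ of $[\fk,\zeta_0]$ in $\fs$, and write $S=S^{K'}\oplus N$ as a $K'$-module. There is an open neighborhood $S^\circ$ of $\zeta_0$ in $\zeta_0+S$, saturated for the quotient by $K'$, such that $K\times^{K'}S^\circ\to\fs$ is \'etale and is the base change of an \'etale map $S^\circ\git K'\to\fs\git K$. We shall use the following consequences.
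\begin{itemize}
\item Every point of the fiber $q^{-1}(q(\zeta_0))$ is conjugate to a point of $\zeta_0+N$ lying in $S^\circ$. Its stabilizer is conjugate to a subgroup of $K'$.
\item The map $K\times S^\circ\to\fs$ is smooth, so formal arcs lift along it.
\item The conjugacy class of $K'$ defines a finite stratification of $\fs\git K$. The stratum of $q(\zeta_0)$ has codimension $\dim N\git K'$.
\end{itemize}

Within a stratum we may choose $\zeta_0$ real. Indeed, after conjugation $K'$ is $\sigma$-stable, and the points with closed orbit and stabilizer $K'$ form an open subset of $\fs^{K'}$. We then take $S=[\fk,\zeta_0]^\perp$, so that $N$ is the complexification of a Euclidean space. Since $\fs\approx\fk/\fk'\oplus S$, we have
\begin{equation}\label{delta_slice}
\delta(\xi)=\tfrac14(|N|_\xi-|\fk'|_\xi)\qquad(\xi\in\fk'\text{ hyperbolic}).
\end{equation}

\begin{lemma}\label{generic}
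The fibers of $q$ over the open stratum are single orbits. Their isotropy algebras are toral and annihilate $E$. A general element of $\fs$ is regular semisimple in $\fg$.
\end{lemma}

\begin{proof}
Over the open stratum $N\git K'$ is a point. As $N$ carries an invariant nondegenerate quadratic form, $N=0$. Since $\delta\geq0$, formula (\ref{delta_slice}) shows that $\fk'$ is abelian and that $\delta$ vanishes on it. Hence $\fk'$ annihilates $E$.

Let $\zeta\in\fs$ be real and general, and let $\eta\in\fs$. The rank of the form $(\zeta+\varepsilon\eta,[\cdot,\cdot])$ on $\fg$ is maximal at $\varepsilon=0$. So $(\eta,[\cdot,\cdot])$ vanishes on the kernel $\fg^\zeta$. Thus $[\fg^\zeta,\fg^\zeta]$ lies in the abelian algebra $\fk^\zeta$. Since $\zeta$ is semisimple, $\fg^\zeta$ is reductive, and it must be abelian.
\end{proof}

We say that $\zeta\in\fs$ is \textbf{subgeneric} if $q(\zeta)$ lies in a stratum of codimension at most one. If an irreducible subvariety of $\fs$ has an image of dimension at least $r-1$ in $\fg\git G$, then its general point is subgeneric.

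\begin{lemma}\label{rankone}
Consider a stratum of codimension at most one. If $\dim N\neq2$, then $\fk'$ annihilates $E$. If $\dim N=2$, then $\fk'$ is toral, its weights on $N$ are $\pm\beta\neq0$, and its weights on $E$ lie in $[-\beta/2,\beta/2]$.
\end{lemma}

\begin{proof}
General points of the slice lie over the open stratum. By Lemma \ref{generic}, the isotropy algebra $\fm$ in $\fk'$ of a general point of $N$ is abelian and annihilates $E$. If $\dim N\leq1$, then $\fk'=\fm$.

If $\dim N\geq2$, the compact form of $K'^\circ$ is transitive on the unit sphere of the real form of $N$. For $\dim N=2$, it follows that $\fk'$ is toral, and (\ref{delta_slice}) gives $\delta=\frac12|\beta|$ on it.

For $\dim N\geq3$, we use the list of transitive actions on spheres \cite[7.13]{Besse}. The effective ones with abelian isotropy algebra are $\mathrm{SO}(3)$ on $S^2$, and $\mathrm U(2)$ and $\mathrm{SU}(2)$ on $S^3$. In the first two cases the conjugates of $\fm$ span $\fk'$. In the third, $\fk'=\fm\oplus\mathfrak{sl}_2$ and $N=\C^2\oplus\C^2$, so $\delta$ vanishes on $\mathfrak{sl}_2$ by (\ref{delta_slice}).
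\end{proof}

\subsection{Principal Borel subalgebras}\label{borels}

Let $\fb\in\B$ have nilradical $\fn$, and put $\fh=\fb/\fn$ and $\rho=\rho(\fn)$. An element $\zeta\in\fs\cap\fb$ defines a linear form $\nu(\zeta)=(\zeta,\cdot)$ on $\fh$. The image $\fa_\fb^*$ of $\nu$ is the annihilator of the image of $\fk\cap\fb$ in $\fh$. Its kernel is $\fs\cap\fn=(\fk+\fb)^\perp$. Hence, if $O$ is the $K$-orbit of $\fb$, the vector bundle
\[C_O=\{(\zeta,\fb'):\fb'\in O,\ \zeta\in\fs\cap\fb'\}\]
has dimension $\dim\B+\dim\fa_\fb^*$, and the fibers of $C_O\to\fg\git G$ have dimension at most $\dim\B$. The finitely many $C_O$ cover $\fs$. So the fibers of $q$ also have dimension at most $\dim\B$.

We call $\fb$ \textbf{principal} if $C_O\to\fs$ is dominant. Every Borel subalgebra containing a general element of $\fs$ is principal.

\begin{lemma}\label{principal}
We have $\dim\fs=\dim\B+r$ and $\dim\fa^*_\fb\leq r$, with equality if and only if $\fb$ is principal. The open orbit consists of principal subalgebras. If $\fb$ is principal and $\zeta\in\fs\cap\fb$ is general, then
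\[\fk\cap\fb=\fm\oplus(\fk\cap\fn)\quad\text{with }\fm=\fk^\zeta,\qquad \dim\fk\cap\fn=\dim\fs\cap\fn=\operatorname{codim}O.\]
\end{lemma}

\begin{proof}
Put $r_\fb=\dim\fa_\fb^*$. This is the dimension of the image of $\fs\cap\fb$ in $\fg\git G$, so $r_\fb\leq r$.

Let $\fb$ be principal. By Lemma \ref{generic}, $C_O\to\fs$ is generically finite, so $\dim\fs=\dim\B+r_\fb$. Moreover $\fm\subset\fg^\zeta\subset\fb$ injects into $\fh$, so $\dim\fm\leq\dim\fh-r_\fb$. Therefore
\[r=\dim\fs-\dim\fk+\dim\fm=2r_\fb-\dim\fh+\dim\fm\leq r_\fb.\]
All these inequalities are equalities. It follows that $\fm$ maps onto the image of $\fk\cap\fb$ in $\fh$ and that $\dim\fk=\dim\B+\dim\fm$. This gives the last statement.

Conversely, suppose that $r_\fb=r$. The image of $\fs\cap\fb$ in $\fg\git G$ is then dense in that of $\fs$, so $\fs\cap\fb$ contains regular semisimple elements. Thus $C_O\to\fs$ is generically finite, and it is dominant for dimension reasons. If $O$ is open, then $\dim\fk\cap\fb=\dim\fm$, hence $r_\fb\geq r$.
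\end{proof}

Let $\fp$ be a parabolic subalgebra with nilradical $\fv$, and suppose that $\fk\cap\fp=\ft'\oplus(\fk\cap\fv)$ with $\ft'$ toral. The invariant form gives isomorphisms of $\ft'$-modules
\begin{equation}\label{duality}
\fk/(\fk\cap\fp)\approx(\fv/\fs\cap\fv)^*,\qquad \fs/(\fs\cap\fp)\approx(\fv/\fk\cap\fv)^*.
\end{equation}
Since $\ft'$ has trace zero on $\fk$, we deduce the following.
\begin{equation}\label{trace}
\text{If $\fk\cap\fv\approx\fs\cap\fv$ as $\ft'$-modules, then $\ft'$ acts on $\det(\fk\cap\fv)$ by $\rho(\fv)$.}
\end{equation}

\begin{lemma}\label{unipotent}
If $\fb$ is principal, then $\fk\cap\fb$ annihilates $E$, and $\fm$ acts on $\det(\fk\cap\fn)$ by $\rho$.
\end{lemma}

\begin{proof}
For $\zeta\in\fs\cap\fb$, consider $\ad\zeta:\fk\cap\fn\to\fs\cap\fn$. It is bijective whenever no root vanishes on $\nu(\zeta)$. With (\ref{trace}), this gives the second statement. By Lemma \ref{generic}, it remains to see that $\fk\cap\fn$ annihilates $E$.

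Let $\Theta(\zeta):\fs\cap\fn\to\End E$ be $(\ad\zeta)^{-1}$ followed by the action on $E$. This is a rational function of $\zeta$, homogeneous of degree $-1$. If it is not zero, it has a pole along a hypersurface, which must be the zero set of a root. A general point $\zeta_1$ of this hypersurface is subgeneric. The map $\ad\zeta_1$ is singular on $\fk\cap\fn$, so the algebra $\fk'$ of the corresponding stratum is not toral. By Lemma \ref{rankone}, $\fk'$ annihilates $E$.

Choose a general arc $\zeta(z)$ through $\zeta_1$ and $y\in\fs\cap\fn$ such that $\Theta(\zeta(z))y$ has a pole. Put $x(z)=(\ad\zeta(z))^{-1}y$. Write $\zeta(z)=k(z)s(z)$ with arcs $k(z)$ in $K$ and $s(z)$ in $S^\circ$. Let $\fk''$ be a complement of $\fk'$ in $\fk$, and decompose $k(z)^{-1}x(z)=x'(z)+x''(z)$ accordingly. Then $[s(z),x'(z)+x''(z)]$ is regular, and $[s(z),x'(z)]$ takes values in $S$. By \'etaleness, $\ad s(0):\fk''\to\fs/S$ is bijective. Hence $x''(z)$ is regular. Since $x'(z)$ annihilates $E$, the action of $x(z)$ on $E$ is regular. This is a contradiction, so $\Theta=0$.
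\end{proof}

Now let $\fp$ have semisimple rank one and contain a principal Borel subalgebra. Put $\fr=\fp/\fv$, and let $\bar\fk$ be the image of $\fk\cap\fp$ in $\fr$. The image of $\fs\cap\fp$ is $\bar\fk^\perp$. The algebra $\bar\fk$ is not central, because $K$ has finitely many orbits in $\B$. It does not contain $[\fr,\fr]$, because $\fs\cap\fp$ contains regular semisimple elements. This leaves two cases, as in \cite{Knop95}.

\smallskip
\noindent\textbf{Type U.} The algebra $\bar\fk$ contains a nilpotent element $e\neq0$. Let $\fb^-\subset\fp$ be the Borel subalgebra defined by $e$. It contains $\fs\cap\fp$, and the other Borel subalgebras $\fb\subset\fp$ are conjugate to each other under $K$. Since a regular semisimple element of $\fp$ lies in two of them, they are all principal. For $\fb\neq\fb^-$ we have $\fk\cap\fn=\fk\cap\fv$, while $\fk\cap\fn^-=\C x\oplus(\fk\cap\fv)$, where $x$ lifts $e$.

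\smallskip
\noindent\textbf{Type T.} We have $\fk\cap\fp=\ft'\oplus(\fk\cap\fv)$ with $\ft'=\fm\oplus\C\xi$ toral. Here $\fm$ is central in $\fr$ and $\xi$ is hyperbolic. We normalize $\xi$ so that its image in $\fr$ is $h+z_0$, where $z_0$ is central and $(e,h,f)$ is an $\mathfrak{sl}_2$-triple. By Lemma \ref{principal}, the two Borel subalgebras of $\fp$ containing $\xi$ are not principal. The others are principal and conjugate under $K$. They satisfy $\fk\cap\fn=\fk\cap\fv$ and $\fs\cap\fn=\fs\cap\fv$.

\smallskip
If the orbit $O$ of a principal $\fb$ is not open, there is a $\fp\supset\fb$ for which $O$ is not dense in the line of Borel subalgebras of $\fp$. Then $\fp$ is of type U and $\fb=\fb^-$.

\begin{lemma}\label{torus}
Let $\fp$ be of type T, and suppose that $\xi$ does not annihilate $E$. Then its eigenvalues on $E$ lie in $[-1,1]$, and it acts on $\det(\fk\cap\fv)$ by $\rho(\fv)(\xi)$.
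\end{lemma}

\begin{proof}
The space $(\fs\cap\fp)^{\ft'}$ maps onto the orthogonal of $\ft'$ in a Cartan subalgebra of $\fr$, which has dimension $r-1$. So its general point $\zeta$ is subgeneric. As $\xi\in\fk^\zeta$ does not annihilate $E$, Lemma \ref{rankone} shows that $\fk^\zeta$ is toral. Thus $\ad\zeta:\fk\cap\fv\to\fs\cap\fv$ is injective, and it is an isomorphism of $\ft'$-modules by Lemma \ref{principal}. The second statement follows from (\ref{trace}). By (\ref{duality}), the virtual $\ft'$-module $\fs-\fk$ equals $\fr-2\ft'$. Hence $\delta(\xi)=\frac14|\fr|_\xi=1$.
\end{proof}

\subsection{Intertwining relations}\label{intertwining}

Let $\fb$ be principal and let $d=\dim\fk\cap\fn$. The space $H_d(\fn,P)$ carries commuting actions of $\fh$ and $A(E)$. We make it a $\C[\fh^*]$-module by letting $y\in\fh$ act as $y-\rho(y)$. Let $\mathcal H_\fb$ be its localization at the generic point of $\fa_\fb^*$. Since $\fm$ acts semisimply, $\mathcal H_\fb$ is a vector space over $\C(\fa_\fb^*)$.

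Fix $\omega\neq0$ in $\det(\fk\cap\fn)$. By Lemma \ref{unipotent}, $\omega\otimes v$ is a cycle for every $v\in E$, and $\fm$ acts on it by $\rho$. We denote its class by $[v]$.

\begin{proposition}\label{typeU}
The map $\C(\fa_\fb^*)\otimes E\to\mathcal H_\fb$ defined by $v\mapsto[v]$ is an isomorphism. Through it, each $a\in A(E)$ acts by a polynomial map $\pi_\fb(a):\fa_\fb^*\to\End E$.

Put $F_a(\zeta,\fb)=\pi_\fb(a)(\nu(\zeta))$ for $\zeta\in\fs\cap\fb$. If $\fp\supset\fb$ is of type U, then $F_a(\zeta,\fb)=F_a(\zeta,\fb^-)$.
\end{proposition}

\begin{proof}
If $\fb$ lies in the open orbit, then $\fg=\fk+\fb$ and $\fk\cap\fb=\fm$. So $P=U(\fb)\otimes_{U(\fm)}E$, and
\begin{equation}\label{open}
P/\fn P=\C[\fa_\fb^*]\otimes E.
\end{equation}
We argue by induction on the codimension of the orbit. It is enough to construct, for $\fp$ of type U and $\fb\neq\fb^-$, an isomorphism $\mathcal H_{\fb^-}\to\mathcal H_\fb$ which is $A(E)$-linear and sends $[v]$ to $[v]$. Here we identify $\fb/\fn$ and $\fb^-/\fn^-$ with the Cartan subalgebra $(\fb\cap\fb^-)/\fv$ of $\fr$, and we also require linearity over $\C[\fh^*]$. Under this identification the two forms $\nu(\zeta)$ agree, and $\fa_\fb^*=\fa_{\fb^-}^*$.

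Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $f$ spanning $\fn/\fv$, and let $J_i=H_i(\fv,P)$. The Hochschild--Serre spectral sequence gives exact sequences
\begin{gather*}
0\to J_{d+1}/eJ_{d+1}\to H_{d+1}(\fn^-,P)\to J_d^{\,e}\to0,\\
0\to J_d/fJ_d\to H_d(\fn,P)\to J_{d-1}^{\,f}\to0.
\end{gather*}
Consider the composite $H_{d+1}(\fn^-,P)\to J_d^{\,e}\to J_d/fJ_d\to H_d(\fn,P)$. It is $A(E)$-linear and sends the class of $(x\wedge\omega)\otimes v$ to that of $\omega\otimes v$, up to a fixed sign. It respects the shifted actions of $\fh$, because $\rho(\fn^-)-\rho(\fn)$ is the weight $\alpha$ of $e$.

We check that it becomes bijective after localization. Let $\Omega=(h+1)^2+4fe$. For $k\in\mathbb Z$, the element $\Omega-k^2$ acts on the spaces above by $\nu(h)^2-k^2$. This function is not zero on $\fa_\fb^*$, so we may invert these elements in each $J=J_i$. Then every $h+k$ is invertible on $J^e$. Moreover $e$ acts locally nilpotently on $J$, since $x$ does so on $\bigwedge\fv\otimes P$. The formula
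\[e^kf^kj=k!\,h(h-1)\cdots(h-k+1)j\qquad(j\in J^e)\]
now gives $J=\bigoplus_{k\geq0}f^kJ^e$, with $f$ injective and $e$ surjective. So the three maps in the composite become bijective.
\end{proof}

The next proposition is the place where the bound defining fine modules removes the shifts by $\rho$.

\begin{proposition}\label{typeT}
Let $\fp$ be of type T and let $a\in A(E)$. For general $\zeta\in\fs\cap\fp$, the value $F_a(\zeta,\fb)$ is the same for the two Borel subalgebras $\fb\subset\fp$ containing $\zeta$.
\end{proposition}

\begin{proof}
We divide the proof into three steps. The principal $\fb\subset\fp$ all have the same space $\fa^*=\fm^\perp$.

\smallskip
\textit{Step 1: a generation property.} Let $J$ be the eigenspace of $H_d(\fv,P)$ on which $\fm$ acts by $\rho(\fv)$. It contains the classes of the cycles $\omega\otimes v$, which we again denote by $[v]$. The center of $U(\fr)$ acts on $J$ through $\C[\fa^*]^w$, where $w$ is the reflection of $\fr$ and the Harish-Chandra isomorphism is shifted by $\rho$. Let $\F$ be the fraction field of this ring, and let $J_\F$ be the localization.

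The element $\xi$ acts semisimply on $J_\F$, with real eigenvalues. On each eigenspace, $4ef$ and $4fe$ act by elements of the form $\nu(\alpha^\vee)^2-(\nu(z_0)+\mathrm{const})^2$, where $\alpha^\vee$ is the coroot of $\fr$. These are not zero, since $\nu(\alpha^\vee)$ is nonzero and odd under $w$ while $\nu(z_0)$ is even. So $e$ and $f$ are bijective on every subquotient of $J_\F$.

Let $\fb\subset\fp$ be principal, and let $y_\fb$ span $\fn/\fv$. By Hochschild--Serre, $J_\F/y_\fb J_\F$ embeds in $\mathcal H_\fb$. Let $Q$ be the quotient of $J_\F$ by the submodule generated over $\F$ and $\fr$ by the classes $[v]$. By Proposition \ref{typeU}, $Q=y_\fb Q$. But $y_\fb$ has nonzero components on both $e$ and $f$. A nonzero element of $y_\fb Q$ therefore has components for at least two eigenvalues of $\xi$. Hence $Q=0$.

\smallskip
\textit{Step 2: a formula for $a$.} Choose a basis $(v_i)$ of $E$ with $\xi v_i=m_iv_i$. The operator $a$ commutes with $\xi$. By Step 1 and Lemma \ref{torus}, we have in $J_\F$
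\begin{equation}\label{formula}
a[v_j]=\sum_i c_{ij}u_{ij}[v_i],\qquad c_{ij}\in\F.
\end{equation}
The only terms that occur are those with $m_i=m_j$ and $u_{ij}=1$, those with $(m_i,m_j)=(-1,1)$ and $u_{ij}=e$, and those with $(m_i,m_j)=(1,-1)$ and $u_{ij}=f$. This formula does not involve $\fb$.

\smallskip
\textit{Step 3: its image in $\mathcal H_\fb$.} Suppose that $\xi$ does not annihilate $E$, and let $\xi v=mv$. In $\fr=\fb/\fv\oplus\C\xi$, write $e=y+b\xi$. By Lemma \ref{torus}, the image of $e[v]$ in $\mathcal H_\fb$ is
\[\big(\nu(y)+\rho(y)+bm+b\rho(\fv)(\xi)\big)[v].\]
We have $\rho(\fv)(y)+b\rho(\fv)(\xi)=\rho(\fv)(e)=0$. The number $\rho(y)-\rho(\fv)(y)$ is the eigenvalue of $e-bh$ on the line of $\C^2$ fixed by $\fb$. That line is not stable under $h$, so the eigenvalue is $b$. Finally $\nu(\zeta)(y)=(\zeta,e)$, because $\zeta$ is orthogonal to $\xi$. Thus $e[v]$ has image
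\[\big((\zeta,e)+b(m+1)\big)[v].\]
In the same way, $f[v]$ has image $\big((\zeta,f)+b'(m-1)\big)[v]$ for some $b'$. The constant terms vanish for the values of $m$ that occur in (\ref{formula}).

In all cases, the matrix entries of $F_a(\zeta,\fb)$ are therefore $c_{ij}(\nu(\zeta))$ multiplied by $1$, $(\zeta,e)$ or $(\zeta,f)$. Since $c_{ij}$ is $w$-invariant, they do not depend on $\fb$.
\end{proof}

\subsection{Regularity}\label{regularity}

Let $C$ be the bundle $C_O$ for the open orbit.

\begin{lemma}\label{regular}
Let $F$ be an equivariant rational map from $\fs$ to $\End E$. If its pullback to $C$ is regular, then $F$ is a polynomial.
\end{lemma}

\begin{proof}
Let $\fs'$ be the image of $C$ in $\fs$. It is stable under $K$ and under $\sigma$. For $\fb$ in the open orbit, the map $\fs\cap\fb\approx\fa_\fb^*\to\fg\git G$ is finite. So $\fs\cap\fb\to\fs\git K$ is finite and dominant, and $q(\fs')=\fs\git K$. By projecting general arcs of $C$, we see that every point of $\fs'$ is the origin of an arc along which $F$ is regular, and whose generic point lies over the open stratum and in the domain of $F$.

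Suppose that $F$ has a pole along a prime divisor $D$. It is $K$-stable. By Lemma \ref{generic}, $\fs'$ contains the preimage of the open stratum, so a general point of $D$ is not in that preimage. The fibers of $q$ have dimension at most $\dim\fs-r$. Hence $q(D)$ is the closure of a stratum of codimension one, and $D$ contains all closed orbits over that stratum.

Take a slice at a real point $\zeta_0$ over the stratum. Let $u$ be a linear coordinate on $N$ if $\dim N=1$, and the invariant quadratic form otherwise. If $\dim N=2$, write $u=xy$ with $x$ and $y$ weight vectors. By Lemma \ref{rankone}, in a suitable basis of $E$, each nonzero matrix entry of $F$ on $\zeta_0+S$ has the form
\[\ell\,u^kg.\]
Here $k\in\mathbb Z$, the factor $\ell$ is $1$, or possibly $x$ or $y$ if $\dim N=2$, and $g$ is a rational function of $u$ and of the $S^{K'}$-component, with neither a zero nor a pole along $u=0$. We move $\zeta_0$ to a general real point of $\zeta_0+S^{K'}$. Then each $g$ is a unit at all points of the cone $\zeta_0+\{n\in N:u(n)=0\}$.

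The set $\fs'$ contains a point $s$ of this cone. If $\dim N=2$, then $\sigma$ exchanges the two lines of the cone. We may therefore arrange that $y(s)=0$ when $\ell=x$, and that $x(s)=0$ when $\ell=y$. Lift to $K\times S^\circ$ an arc through $s$ as in the first paragraph. We obtain an arc in $S^\circ$ through $s$ along which $\ell u^kg$ is regular, and along which $u$ vanishes to higher order than $\ell$. So $k\geq0$.

Thus $F$ is regular on the slice near $\zeta_0$, and therefore on $\fs$ near $\zeta_0$. This contradicts $\zeta_0\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}]
Let $a\in A(E)$. By construction $F_a(\zeta,\fb)$ is $K$-equivariant, so it defines a regular function on $C$. Let $\zeta\in\fs$ be general. The Borel subalgebras containing $\zeta$ are principal. Any two are joined by a chain of such subalgebras in which consecutive terms lie in a common parabolic subalgebra of semisimple rank one. These parabolic subalgebras form finitely many $K$-orbits. By Propositions \ref{typeU} and \ref{typeT}, $F_a(\zeta,\fb)$ does not depend on $\fb$. So it is the pullback of an equivariant rational map $F_a$ on $\fs$, and $F_a\in A^0(E)$ by Lemma \ref{regular}.

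The map $a\mapsto F_a$ is a morphism of algebras and involves no choice. Let $\fb$ lie in the open orbit and let $a$ have filtration degree $k$. By (\ref{open}), $\pi_\fb(a)$ has degree at most $k$, and its part of degree $k$ is the restriction of the symbol of $a$ to $(\fk+\fn)^\perp=\fs\cap\fb$. Restriction to $\fs\cap\fb$ is injective on $A^0(E)$ and preserves degrees. Hence $a\mapsto F_a$ is filtered, and its associated graded is the identity.
\end{proof}

\begin{remark}
For $(\mathfrak{sl}_2^3,\mathrm{SL}_2)$, the module $E=\C^2$ has height zero. The algebra $A^0(E)$ is generated by two generic traceless $2\times2$ matrices, and its general simple module has dimension two. So the multiplicity one property of lowest $K$-types, on which \cite{GE} relies, fails for spherical pairs.
\end{remark}

\section{The main theorems}\label{sec4}

We now prove the results of the introduction, first for spherical pairs (Subsection \ref{spherical}), then for the others (Subsection \ref{nonspherical}). Subsection \ref{symmetric} returns to symmetric pairs.

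\subsection{Spherical pairs}\label{spherical}

\begin{proof}[Proof of Theorem \ref{blocks}]
By Theorem \ref{reduction}, $\bm U(n)$ is the product of the $\bm U_\lambda$, and $\bm U_\lambda^{\mathrm{op}}\approx\bm A_L(E_L)$ with $E_L$ fine. If $(\fl,K_L)$ is spherical, Theorem \ref{fine} gives, on Rees algebras, a graded isomorphism $\bm A_L(E_L)\to A^0_L(E_L)[t]$ which is the identity modulo $t$.

Conversely, suppose that $\bm A_L(E_L)\approx B[t]$. Two functions $p_1,p_2\in\C[\fl_\fs]^{K_L}$ define central elements of $A_L^0(E_L)$. For lifts $\tilde p_1,\tilde p_2$ to $\bm A_L(E_L)$, the class of $t^{-1}[\tilde p_1,\tilde p_2]$ modulo $t$ does not depend on the lifts. It is zero, because central lifts exist in $B[t]$. Using instead lifts that come from right multiplication by elements of $U(\fl)^{K_L}$, we find that it is the Poisson bracket of $p_1$ and $p_2$, up to sign. So $\C[\fl_\fs]^{K_L}$ is Poisson commutative and $(\fl,K_L)$ is spherical.
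\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(a)}$\Rightarrow$\textup{(b)}]
Suppose first that $K$ is connected, and let $\lambda\in\Lambda_n$. The subalgebras $\fb_L\oplus\fu$ form a copy of $\B_L$ in $\B$. Some $K$-orbit contains an open subset of it. At a point $\fb$ of this subset, comparing tangent spaces gives $\fl\subset\fk+\fb$. Taking invariants under $\lambda$, we get $\fl=\fk_L+\fb_L$. So $(\fl,K_L)$ is spherical.

The previous proof now gives a graded isomorphism $\bm U(n)\to U^0(n)[t]$ which is the identity modulo $t$. In particular it is the identity in degree zero, so it commutes with conjugation by $K$. The only choices in its construction were a Cartan subalgebra of $\fk_c$ and a positive system. All such choices are conjugate, so the isomorphism does not depend on them. It therefore commutes with every automorphism of the reductive pair.

For general $K$, let $\bm U^\circ$ be the algebra attached to $K^\circ$. The projections $\chi_n$ lie in $\bm U^\circ$ and commute with $K$. Hence $\bm U(n)=\bigoplus_k\bm U^\circ(n)k$, where $k$ runs over representatives of $K/K^\circ$. The product is determined by the conjugation action of $K$ on $\bm U^\circ(n)$ and by the image of $K^\circ$ in degree zero. The isomorphism for $K^\circ$ respects both, so it extends to $\bm U(n)$.
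\end{proof}

\begin{proof}[Proof of Corollary \ref{bijection}]
By \cite[Lemma A.1 and Proposition A.2]{GE}, the map $M\mapsto\chi_nM$ is a bijection from the simple $U^z$-modules with lowest $K$-types of height $h_n$ to the simple $U^z(n)$-modules. It induces a homeomorphism on the corresponding primitive ideals. Specializing (b) at $t=1$ gives an isomorphism $U^1(n)\to U^0(n)$ which is the identity on $\chi_nU(K)$. The simple modules of these algebras are finite dimensional, hence determined by their annihilators. This proves the first part.

A simple $(\fg_0,K)$-module is a finitely generated equivariant $\C[\fs]$-module. Its support contains a closed orbit, and its restriction to that orbit is a nonzero quotient. It is therefore the module of sections of an irreducible equivariant vector bundle on a closed orbit. These are classified by the pairs $(\zeta,\tau)$.
\end{proof}

\subsection{Non-spherical pairs}\label{nonspherical}

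In Theorem \ref{main}, (b) clearly implies (c). A morphism as in (c) respects the closed subsets of the primitive spectra defined by $t-z$. Both spaces in (d) are then homeomorphic to $\Prim B_0$, so (c) implies (d). Every point of $\Prim U^0(0)$ is closed. The following proposition thus shows that (d) implies (a), and completes the proof of Theorem \ref{main}.

\begin{proposition}
If $(\fg,K)$ is not spherical, then $\Prim U^1(0)$ has a point that is not closed.
\end{proposition}

We use Losev's theorem \cite{Losev}: if a nonnegatively filtered algebra has a finitely generated commutative graded algebra whose spectrum has finitely many symplectic leaves, then all its prime ideals are primitive.

\begin{proof}
Let $D=(U(\fg)/U(\fg)\fk)^K$. By Lemma \ref{convex}(4), this is a corner of $U^1(0)$. By \cite[Proposition A.2]{GE}, it is enough to find a primitive ideal of $D$ that is not maximal.

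\smallskip
\textit{Step 1: a completely prime ideal.} Let $D^\circ$ be the same algebra for $K^\circ$. It acts on $X$ by $G$-invariant differential operators. It is a finite $D$-module, as one sees on graded algebras. Fix a Borel subgroup $B\subset G$. The space $M$ of $B$-eigenvectors of a given weight in $\C[X]$, if nonzero, is a finite dimensional simple $D^\circ$-module, by \cite[Lemma A.1]{GE}.

Since $\C[X]$ is not multiplicity free, some such space contains independent functions $p_1,p_2$. The products $p_1^ip_2^{k-i}$ show that $\dim M$ is unbounded. Choose $M$ such that $(\dim M)^2$ exceeds the number of generators of $D^\circ$ over $D$. By Burnside's theorem, $D$ does not act on $M$ by scalars.

For $0\neq p\in M$, the algebra $D$ preserves $p\,\C(X)^B\supset M$, and acts there by differential operators of the field $\C(X)^B$. Its image $\bar D$ is therefore a domain. It is not $\C$, so it is infinite dimensional. As it has the finite dimensional module $M$, its zero ideal is prime but not maximal.

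\smallskip
\textit{Step 2: this ideal is primitive.} The center of $U(\fg)$ acts on $p\,\C(X)^B$ by scalars. So the reduced spectrum of $\gr\bar D$ is a closed Poisson subvariety of $Y=(\fs\cap\mathcal N)\git K$, where $\mathcal N$ is the nilpotent cone of $\fg$. By Losev's theorem, it remains to check that $Y$ has finitely many leaves.

Let $\zeta\in\fs\cap\mathcal N$ have a closed $K$-orbit and stabilizer $K'$. Partition $Y$ into finitely many pieces according to the $K$-conjugacy class of the pair $(G\zeta,K')$. A tangent vector at $\zeta$ to $\fs^{K'}\cap G\zeta$ has the form $[y,\zeta]$, with $y\in\fg^{K'}$ orthogonal to $[\fk,\zeta]$. By the slice theorem, $y$ is the gradient at $\zeta$ of a $K$-invariant polynomial on $\fg$. So the Hamiltonian vector fields span the tangent directions along each piece, and there are finitely many leaves.
\end{proof}

\subsection{Symmetric pairs and the length}\label{symmetric}

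The length used in \cite{GE} is $|\mu+2\rho_c|^2$. The subquotient attached to a length $l$ is the corner of $\bm U/\bm I$ defined by the $K$-types of length $l$, where $\bm I$ is generated by the projections $\chi_\tau$ onto the $K$-types of smaller length.

\begin{proof}[Proof of Corollary \ref{length}]
Symmetric pairs are spherical, by the Iwasawa decomposition. The isomorphism below is induced by the canonical one, so as in Subsection \ref{spherical} we may assume that $K$ is connected.

\smallskip
\textit{Step 1: comparison of lengths.} Let $E$ be irreducible of highest weight $\mu$, and let $\tau$ be one of the $K$-types in Proposition \ref{Delta}(1). We claim that $\tau$ is shorter than $\mu$. By Borel--Weil--Bott, $\tau+\rho_c=w(\mu+\rho_c-\gamma)$, where $\gamma$ is the sum of a nonempty set of weights of $\fu_\fs$ and $\rho_c-w^{-1}\rho_c$ is the sum of a set of weights of $\fu_\fk$. So $|\tau+2\rho_c|=|\mu+2\rho_c-\gamma'|$, where $\gamma'$ is the sum of a nonempty set of weights of $\fu$.

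Let $\Sigma_\fg$ be defined like $\Sigma$, using all the weights of $\fg$. By Lemma \ref{convex}(1), $\mu+2\rho_c=\lambda+y$, with $y$ on the face of $\Sigma_\fg$ where $\lambda$ is maximal. The function
\[|\lambda+y|^2-|\lambda+y-\gamma'|^2=2(\lambda,\gamma')+|y|^2-|y-\gamma'|^2\]
is affine in $y$. So it is enough to prove that it is positive at the vertices of that face. For a symmetric pair, the vertices of $\Sigma_\fg$ are the half sums of the positive systems, stable under the Cartan involution, for the Cartan subalgebra $\fg^\ft$. They all have the same norm. Since $y-\gamma'\in\Sigma_\fg$, we get $|y-\gamma'|\leq|y|$ at a vertex, and the claim follows.

\smallskip
\textit{Step 2: comparison of ideals.} For $\mu$ of height $h_n$, we have
\begin{equation}\label{ideals}
\bm J_{n-1}\chi_\mu=\sum_\tau\bm U\chi_\tau\bm U\chi_\mu,
\end{equation}
where $\tau$ runs over the $K$-types that are both lower and shorter than $\mu$. Indeed, by Step 1, the quotient of $\bm U\chi_\mu$ by the right hand side has no lower type modulo $t$. By Nakayama's lemma it has none at all. The antipode of $\bm U$ preserves heights and lengths, so the same identity holds with the sides exchanged.

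\smallskip
\textit{Step 3: conclusion.} Let $\mu$ and $\mu'$ have length $l$. By Step 2, $\chi_{\mu'}(\bm U/\bm I)\chi_\mu$ vanishes unless $\mu$ and $\mu'$ have the same height $h_n$. In that case $\chi_{\mu'}\bm J_{n-1}\chi_\mu\subset\bm I$.

Let $\tau$ have length less than $l$ and height greater than $h_n$. Applying (\ref{ideals}) to $\tau$, we see that $\chi_{\mu'}\bm U\chi_\tau\bm U\chi_\mu$ lies in the sum of the analogous spaces for types lower and shorter than $\tau$. By induction, only the $\chi_\tau$ of height $h_n$ contribute to $\chi_{\mu'}\bm I\chi_\mu$ modulo $\bm J_{n-1}$.

The subquotient attached to $l$ is thus a finite product of algebras, each obtained from some $\bm U(n)$ by dividing by idempotents of degree zero and taking a corner at an idempotent of degree zero. The isomorphism of Theorem \ref{main}(b) fixes these idempotents, so it passes to the subquotient.
\end{proof}

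\end{document}
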